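\documentclass{amsart}
\usepackage{amssymb,amsthm,amscd}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathfrak H}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\GG}{\mathbf G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Hecke operators on Dedekind symbols of finite type}
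\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fukuhara defined Hecke operators on weighted Dedekind symbols and matched
them with the classical ones when the reciprocity law is a Laurent
polynomial. We study these operators on all symbols that satisfy a finite
system of linear reciprocity laws with rational function coefficients.
We extend the compatibility theorem to iterated integrals of cusp forms of
any length and level. Our main theorem says that the Hecke translates of a
symbol in this class are linearly dependent if and only if the symbol is
built from two trivial symbols and ordinary periods of modular forms on a
congruence subgroup. As an application we determine all Hecke eigensymbols
in the class.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sect1}

Let $w\geq2$ be even. Following Fukuhara \cite{F1,F2}, let $\cW_w$ be the
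space of \emph{Dedekind symbols of weight $w$}, that is, of functions
$E:\ZZ^+\times\ZZ\to\CC$ with
\[
 E(h,k+h)=E(h,k),\qquad E(ch,ck)=c^wE(h,k)\quad(c\in\ZZ^+).
\]
The simplest examples are $F_w=h^w$ and $G_w=\gcd(h,k)^w$. We put
$E^\pm(h,k)=\frac12\{E(h,k)\pm E(h,-k)\}$. The main theorem of \cite{F2}
(Theorems 1.3 and 3.3 there) concerns the operators
\[
 (T_nE)(h,k)=\sum_{ad=n}\ \sum_{b\bmod d}E(dh,ak+bh).
\]
It states that $T_nE_f^\pm=E^\pm_{T_nf}$, where $E_f$ is the period symbol of
a modular form $f$ of weight $w+2$ on $\Gamma=SL_2(\ZZ)$. Together with
$G_w$, these symbols span the finite dimensional space of those $E$ for which
the reciprocity function $E(h,k)-E(k,-h)$ is a Laurent polynomial in the
sense of \cite{F2}.

In this article we replace the single reciprocity law by an arbitrary finite
system of them, and we find out exactly how far the correspondence with
modular forms extends. Write $x=k/h$ and $\varphi_E(x)=h^{-w}E(h,k)$.

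\begin{defn}\label{def1.1}
A symbol $E\in\cW_w$ is of \emph{finite type} if $\varphi_E$ is a component
of a vector valued function $\vec\varphi:\QQ\to\CC^l$ such that
\[
 \vec\varphi(x+1)=A(x)\vec\varphi(x),\qquad
 \vec\varphi(-1/x)=B(x)\vec\varphi(x)
\]
for all but finitely many $x$, where $A$ and $B$ are matrices over $\CC(x)$.
Equivalently, the $\Gamma$-translates of $\varphi_E$, taken modulo functions
of finite support, span a finite dimensional space over $\CC(x)$.
\end{defn}

No continuity or growth condition is imposed. The class contains the symbols
just mentioned, all symbols with rational reciprocity functions, and the
coefficients of Manin's non-commutative Dedekind symbols attached to cusp
forms \cite{M3}. Also, take any finite dimensional representation of
$PSL_2(\ZZ)$, with a vector and a covector fixed by $\mat1101$. The
corresponding matrix coefficient, as a function of the bottom row, gives a
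symbol of finite type. The class is stable under every $T_n$, because
rational matrices commensurate $\Gamma$.

We begin with two extensions of the compatibility theorem. Let $M_\kappa(N)$
and $S_\kappa(N)$ be the spaces of modular forms and cusp forms of weight
$\kappa$ on $\Gamma(N)$. For $e\geq0$ and $f\in M_{w+2+2e}(N)$ put
\begin{equation}\label{eq1.1}
 E_f(h,k)=h^w\int_x^{i\infty}f(z)(z-x)^{w+e}\,dz.
\end{equation}
If $f$ is not cuspidal, this means the constant term in the asymptotic
expansion of the integral from $x+i\epsilon$ to $x+iY$ as $\epsilon\to0$ and
$Y\to\infty$. For $e=0$ and $N=1$ it is the symbol of \cite{F2}.

\begin{thm}\label{thm1.1}
For $f\in M_{w+2+2e}(1)$, the functions $E_f^\pm$ are Dedekind symbols of
weight $w$ and finite type, and $T_nE_f^\pm=n^{-e}E^\pm_{T_nf}$.
\end{thm}

Next let $S_\kappa=\bigcup_NS_\kappa(N)$. The matrix $\mat db0a$ acts on
$S_\kappa$ by $f\mapsto a^{\kappa-1}d^{-1}f((az+b)/d)$, and it acts diagonally
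on
\[
 \bigoplus_{\substack{w_1+\dots+w_r=w\\ w_j\geq0\text{ even}}}
 S_{w_1+2}\otimes\dots\otimes S_{w_r+2}.
\]
Let $\cT_w^r$ be the subspace fixed by $\mat1101$. On
$\cT_w=\bigoplus_{r\geq1}\cT_w^r$ define
$T_n=\sum_{ad=n}\sum_{b\bmod d}\mat db0a$. With
$\omega_f=f(z)(hz-k)^{\kappa-2}dz$ for $f$ of weight $\kappa$, define a linear
map $\alpha$ by the iterated integral
\[
 \alpha(f_1\otimes\dots\otimes f_r)(h,k)
 =\int_{k/h}^{i\infty}\omega_{f_1}\cdots\omega_{f_r}.
\]

\begin{thm}\label{thm1.2}
The map $\alpha$ embeds $\cT_w$ in the space of symbols of finite type, and
the square
\[
 \begin{CD}
 \cT_w @>{\alpha}>> \cW_w\\
 @VV{T_n}V @VV{T_n}V\\
 \cT_w @>{\alpha}>> \cW_w
 \end{CD}
\]
is commutative. If $\theta\in\cT_w$ does not lie in $\cT_w^1$, then the
symbols $T_n\alpha(\theta)$, $n\geq1$, are linearly independent.
\end{thm}

The last assertion is an instance of a general dichotomy, which is our main
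result.

\begin{defn}\label{def1.2}
A symbol $E\in\cW_w$ is \emph{modular} if there is an $N$ with the following
property. When $k/h$ is restricted to any one $\Gamma(N)$-orbit, $E$ agrees
with a linear combination of $F_w$, $G_w$ and functions $E_f^\pm$ with
$f\in M_{w+2+2e}(N)$, $e\geq0$.
\end{defn}

\begin{thm}\label{thm1.3}
For $E\in\cW_w$ the following are equivalent.
\begin{enumerate}
\item $E$ is of finite type, and the symbols $T_1E,T_2E,T_3E,\dots$ are
linearly dependent.
\item $E$ is modular.
\end{enumerate}
In particular, a symbol of finite type which is an eigenvector of a single
$T_n$ with $n>1$ is modular.
\end{thm}

Using all primes, we come back to level one.

\begin{thm}\label{thm1.4}
Let $E\in\cW_w$ be of finite type. Then $E$ lies in a finite dimensional space
stable under all $T_n$ if and only if it is a linear combination of $F_w$,
$G_w$ and symbols $E_f^\pm$ with $f\in M_{w+2+2e}(1)$, $e\geq0$. The systems
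of Hecke eigenvalues of symbols of finite type are exactly
\[
 n\mapsto n\,\sigma_{w-1}(n)\qquad\text{and}\qquad n\mapsto n^{-e}a_f(n),
\]
where $f=\sum a_f(n)\exp(2\pi inz)$ runs over the normalized eigenforms in
the spaces $M_{w+2+2e}(1)$.
\end{thm}

The finite type hypothesis cannot be dropped; see Remark~\ref{rem7.1}.

\begin{rem}
The operators of \cite{F2} were developed further by Fukuhara \cite{F3}, and
carried over to quantum modular forms by Lee \cite{L}. The integrals
\eqref{eq1.1} are critical values of additive twists, whose reciprocity laws
are studied for instance in \cite{N}. Manin asked for a Hecke action on
iterated Shimura integrals in \cite[\S3.3]{M2}, after a first step in
\cite[\S5.2]{M1}. Hain \cite{H} constructed one on conjugation invariant
iterated integrals, where the operators do not commute. In
Theorem~\ref{thm1.2} the paths join cusps and the classical Hecke relations
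hold, but there are no eigenvectors beyond length one. The compatibility
formulae in Theorems~\ref{thm1.1} and \ref{thm1.2} follow from the change of
variables used in \cite{F2}; the work lies in the independence and
classification statements.

The closest predecessor of Theorem~\ref{thm1.3} known to us is Gethner's
theorem \cite{G}, extended to higher levels by Choi and Kim \cite{CK}, that a
rational period function with irrational poles is not a Hecke eigenfunction.
It concerns a single scalar law. We borrow from that circle of ideas the
observation that Hecke operators increase the discriminants of poles.
\end{rem}

The proof of Theorem~\ref{thm1.3} has three stages. A Hecke relation allows
us to make the coefficients of the reciprocity laws constant
(Section~\ref{sect5}). It then forces the resulting representation of $\Gamma$
to have algebraic composition factors on a congruence subgroup
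(Section~\ref{sect6}). Finally, a torsion-freeness result
(Section~\ref{sect3}) leaves room for only one extension class, which the
Eichler--Shimura isomorphism identifies (Section~\ref{sect7}).

We use the following conventions. The group $\GG=GL_2^+(\QQ)$ acts on row
vectors $v=(h,k)$ on the right. It acts on $\PP^1(\CC)$ and on the upper half
plane $\HH$ by $(1,z)g=j(z,g)(1,zg)$. It acts on the left on functions of $v$,
on functions of $x$, and on forms of weight $\kappa$ by
\[
 gF(v)=F(vg),\qquad g\varphi(x)=\varphi(xg),\qquad
 gf(z)=\frac{(\det g)^{\kappa-1}}{j(z,g)^{\kappa}}f(zg).
\]
Symbols are extended to rational $(h,k)$ with $h\neq0$ by
$E=h^w\varphi_E(k/h)$. We write
\[
 u(b)=\mat1b01,\quad \bar u(c)=\mat10c1,\quad t_a=\diag(a,1),\quad
 U_d=\sum_{b=0}^{d-1}u(b)t_d,
\]
and $\cP_j$ for the space of homogeneous polynomials of degree $j$ in $h,k$.
``Almost all'' means all but finitely many.

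\section{Dedekind symbols associated with modular forms}\label{sect2}

On $\cW_w$ we have $T_n=\sum_{ad=n}\diag(1,a)U_d$. Here $U_dU_{d'}=U_{dd'}$,
the operators $U_d$ and $\diag(1,a)$ commute for coprime $a,d$, and
$U_p\diag(1,p)=p^{w+1}$. Hence
\begin{equation}\label{eq2.1}
 T_{nn'}=T_nT_{n'}\quad(\gcd(n,n')=1),\qquad
 T_pT_{p^j}=T_{p^{j+1}}+p^{w+1}T_{p^{j-1}}.
\end{equation}
So the $T_nE$ are linearly dependent if and only if $E$ is killed by a nonzero
polynomial in the operators $T_p$, $p$ prime. For coprime $h,k$, exactly one
of the $p+1$ vectors occurring in $T_p$ is divisible by $p$, and it is $p$
times a primitive vector. Thus
\begin{equation}\label{eq2.2}
 T_pF_w=(1+p^{w+1})F_w,\qquad T_pG_w=(p+p^w)G_w.
\end{equation}

The complex conjugate of $E_f(h,k)$ is $\pm E_{f^*}(h,-k)$, where
$f^*(z)=\overline{f(-\bar z)}$. We may therefore use $E_f$ and
$\overline{E_f}$ in place of $E_f^\pm$ in Definition~\ref{def1.2}.

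\begin{lem}\label{lem2.1}
Let $f\in M_{w+2+2e}(N)$.
\begin{enumerate}
\item Fix $z_0,z_1\in\HH$. For $\delta=\mat abhk\in\Gamma$ with $h\ne0$,
\[
 E_f(h,k)=h^w\int_{z_1\delta}^{z_0}f(z)(z-x)^{w+e}dz+h^wP(k/h)+Q(a/h),
\]
where the polynomials $P,Q$ depend on $\delta$ only through $\delta\bmod N$.
\item If $g\in\GG$ is upper triangular, then $gE_f=(\det g)^{-e}E_{gf}$.
\end{enumerate}
\end{lem}

\begin{proof}
For real $y$ and $l\geq0$, the integral $\int_{z_0}^{y+iY}f(z)(z-y)^ldz$ equals
\[
 \int_{z_0}^{i\infty}\{f(z)-a_f(0)\}(z-y)^ldz
 +a_f(0)\frac{(iY)^{l+1}-(z_0-y)^{l+1}}{l+1}+o(1).
\]
Its constant term is a polynomial in $y$. Split the path in \eqref{eq1.1} at
$z_1\delta$ and $z_0$. The last piece gives $h^wP(k/h)$. In the first piece put
$z=\zeta\delta$. Then $z-x=-1/(h(h\zeta+a))$ and
\[
 h^wf(z)(z-x)^{w+e}dz=(-1)^e(\delta f)(\zeta)(\zeta+a/h)^ed\zeta.
\]
The point $x+i\epsilon$ corresponds to $\zeta=-a/h+i/(h^2\epsilon)$, so this
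piece gives $Q(a/h)$. This proves (1). For (2), substitute $zg$ for $z$ in the
integral for $E_f(vg)$. This only rescales $\epsilon$ and $Y$, which does not
affect the constant term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1.1} and of $(2)\Rightarrow(1)$ in
Theorem~\ref{thm1.3}]
The functions on $\Gamma$ whose right translates span a finite dimensional
complex vector space form an algebra stable under conjugation. It contains the
matrix entries and the functions of $\delta\bmod N$. It also contains
$\delta\mapsto\int_{z_1\delta}^{z_0}f(z)z^ldz$ for $f\in M_\kappa(N)$ and
$0\le l\le\kappa-2$, since these functions and the constants span a
translation invariant space. Let $E$ be modular. By Lemma~\ref{lem2.1}(1),
for large even $m$ the function $h^mE$ agrees for $h\ne0$ with a member of
this algebra. Dividing by $h^{w+m}$, whose translates are rational multiples
of itself, we see that $E$ is of finite type. Lemma~\ref{lem2.1}(2) now gives
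Theorem~\ref{thm1.1}, since $T_n$ commutes with $k\mapsto-k$.

Let $N$ be as in Definition~\ref{def1.2}, and take a prime $p\equiv1\pmod N$.
We may compute $T_pE$ with the matrices $\mat p{Nb}01$, $0\le b<p$, and
$\diag(1,p)$. They preserve every $\Gamma(N)$-orbit in $\PP^1(\QQ)$, and their
sum acts on $M_\kappa(N)$ as the usual Hecke operator. By
Lemma~\ref{lem2.1}(2) and \eqref{eq2.2}, all $T_p^jE$ lie in one finite
dimensional space.
\end{proof}

\section{Hecke operators on smooth modules}\label{sect3}

Fix a prime $p$ and $r\in\{1,2\}$. Consider $SL_2(\QQ_p)^r\rtimes\QQ_p^\times$,
where $a$ acts on each factor through conjugation by $t_a$. It contains
$GL_2(\QQ_p)$ diagonally, and single matrices are understood to lie in this
subgroup. Put $t=t_p$, $z_p=\diag(p,p)$ and $K=K(0)=SL_2(\ZZ_p)$. Let $K(m)$ be
the principal congruence subgroup of level $p^m$. Recall that $K$ and
$tKt^{-1}$ generate $SL_2(\QQ_p)$. The averaging argument below is of the kind
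used by Schneider and Stuhler \cite{SS}.

\begin{lem}\label{lem3.1}
Let $\Pi$ be a smooth representation of $SL_2(\QQ_p)^r\rtimes\QQ_p^\times$
over a field of characteristic zero. Let $X=U_p+ct^{-1}$ with $c\ne0$, and let
$Y$ be a finite dimensional $X$-stable space of vectors fixed by $u(\ZZ_p)$.
\begin{enumerate}
\item $Y$ is fixed by $K^r$.
\item If $r=1$, then $(c-z_p)Y$ is fixed by $SL_2(\QQ_p)$.
\item If $r=2$ and neither factor $SL_2(\QQ_p)$ fixes a nonzero vector of
$\Pi$, then $Y=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Throughout, $\eta$ is an arbitrary vector of $Y$, so that
\begin{equation}\label{eq3.1}
 c\,t^{-1}\eta=X\eta-\sum_{b\bmod p}u(b)t\eta,\qquad X\eta\in Y.
\end{equation}

(1) The diagonal group $J_m=u(\ZZ_p)K(m)$ is generated by $u(\ZZ_p)$ and
$\bar u(p^m\ZZ_p)$, and it fixes $Y$ for large $m$. Suppose that it fixes $Y$
and that $m\geq1$. The $u(b)$ represent $J_m/(J_m\cap tJ_mt^{-1})$, so $J_m$
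fixes $U_p\eta$, and hence $t^{-1}\eta$. Then
$\bar u(p^{m-1}\ZZ_p)\subset tJ_mt^{-1}$ fixes $\eta$, so $J_{m-1}$ fixes $Y$.
By descent, the diagonal $K$ fixes $Y$.

Now let $r=2$, and suppose that $K(m)\times1$ fixes $Y$, where $m\geq1$. Let
$\pi$ be the average over $K'\times1$, where $K'=t^{-1}K(m)t$. It fixes
$t^{-1}\eta$. Both $K(m)$ and $u(\ZZ_p)$ normalize $K'$, so $\pi X\eta$ is
fixed by $K(m)\times1$ and $\pi$ commutes with the $u(b)$. The vector
$\pi t\eta$ is fixed by $K(m)\times1$ as well: the upper triangular part of
$K(m)$ lies in $K'$, and $\bar u(p^m\ZZ_p)\times1$ fixes $t\eta$. Applying
$\pi$ to \eqref{eq3.1}, we find that $K(m)\times1$ fixes $t^{-1}\eta$. So $Y$
is fixed by $\bar u(p^{m-1}\ZZ_p)\times1$ and by its conjugates under the
diagonal $K$. Together with $K(m)\times1$, these generate $K(m-1)\times1$. By
descent, $K\times1$ fixes $Y$, and so does $K^2$.

(2) The vector $(U_p+z_pt^{-1})\eta$ is the sum of the translates of $t\eta$
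over $K/(K\cap tKt^{-1})$, so it is fixed by $K$. Subtracting it from $X\eta$,
we see that $K$ fixes $t^{-1}(c-z_p)\eta$. Thus $(c-z_p)\eta$ is fixed by both
$tKt^{-1}$ and $K$.

(3) Identify $K/(K\cap tKt^{-1})$ with $\PP^1(\mathbb F_p)$, and let $[b]$ be
the coset of $u(b)$. Its permutation module is $1\oplus\mathrm{St}$, where
$\mathrm{St}$ is absolutely irreducible by double transitivity. There is a
$K^2$-map $(1\oplus\mathrm{St})^{\otimes2}\to\Pi$ taking $[0]\otimes[0]$ to
$t\eta$. It takes $\sum_b[b]\otimes[b]$ to $U_p\eta$, which is fixed by
$u(\ZZ_p)^2$ by (1) and \eqref{eq3.1}. Hence it kills
\[
 \sum_{b\bmod p}([b+1]-[b])\otimes([b+1]-[b]),
\]
a nonzero vector of the irreducible $K^2$-module
$\mathrm{St}\otimes\mathrm{St}$. Therefore $(1-\pi_1)(1-\pi_2)t\eta=0$, where
$\pi_j$ is the average over the $j$th copy of $K$. The vector $(1-\pi_2)t\eta$
is then fixed by $K\times1$ and $tKt^{-1}\times1$, so it vanishes. Now $t\eta$
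is fixed by $1\times K$ and $1\times tKt^{-1}$, so $\eta=0$.
\end{proof}

A complex $\GG$-module is \emph{smooth} if every vector is fixed by some
$\Gamma(N)$. By strong approximation, the action of $SL_2(\QQ)$ then extends
to a smooth action of $SL_2(\Af)$, where $\Af$ is the ring of finite ad\`eles.
We call the module \emph{nondegenerate} if no $SL_2(\QQ_p)$ fixes a nonzero
vector. The tensor product of a nondegenerate module with any smooth module is
nondegenerate. Indeed, an invariant tensor gives a finite dimensional smooth
representation of $SL_2(\QQ_p)$ in each factor, and such representations are
trivial.

\begin{prop}\label{prop3.2}
Let $\Pi$ be a smooth $\GG$-module $(r=1)$ or a tensor product of two such
modules $(r=2)$. Choose $c_p>0$ for every prime $p$, and let
$X_p=U_p+c_pt_p^{-1}$ act on the space $\Pi^u$ of vectors fixed by $u(1)$.
\begin{enumerate}
\item A vector killed by a nonzero polynomial in $X_p$ is fixed by
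$SL_2(\ZZ_p)^r$.
\item $\Pi^u$ is torsion-free over the polynomial ring
$\CC[X_2,X_3,X_5,\dots]$ in each of the following cases:
\begin{enumerate}
\item $r=1$, $\Pi$ is nondegenerate, each scalar $a>0$ acts by $a^d$ for a
fixed integer $d$, and $c_p\neq p^d$ for all $p$;
\item $r=2$ and both factors are nondegenerate.
\end{enumerate}
\end{enumerate}
\end{prop}

\begin{proof}
We first separate the primes. Let $\tilde\Pi$ be the space of locally constant
functions $\Theta:\hat\ZZ^\times\to\Pi$. It is a smooth representation of
$SL_2(\Af)^r\rtimes\Af^\times$ under
\[
 (g\Theta)(s)=t_sgt_s^{-1}\,\Theta(s),\qquad
 (t_{as'}\Theta)(s)=t_a\,\Theta(ss')
 \quad(a\in\QQ_{>0},\ s'\in\hat\ZZ^\times).
\]
The constant functions embed $\Pi^u$ in the space of $u(\hat\ZZ)$-fixed
vectors, and $X_p$ becomes the local operator of Lemma~\ref{lem3.1}. This
proves (1).

In the cases (a) and (b), no factor $SL_2(\QQ_p)$ fixes a nonzero vector of
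$\tilde\Pi$. In case (a), the local element $z_p$ is the global scalar $p$
times a scalar in $\hat\ZZ^\times$. So each vector is killed by
$z_p^l-p^{dl}$ for some $l\geq1$, and $c_p-z_p$ is injective.

For a finite set $S$ of primes, let $\tilde\Pi_S$ be the space of vectors fixed
by $u(\ZZ_q)$ for $q\in S$. We show by induction that it is torsion-free over
$R_S=\CC[X_q:q\in S]$. This is clear for $S=\emptyset$. Assume it for $S$, let
$\Bbbk$ be the fraction field of $R_S$, and let $p\notin S$. The local group at
$p$ commutes with $R_S$, so it acts smoothly on
$\tilde\Pi_S\otimes_{R_S}\Bbbk\supset\tilde\Pi_S$. The properties in the
preceding paragraph persist, as one sees by clearing denominators. An
$R_S[X_p]$-torsion vector of $\tilde\Pi_{S\cup\{p\}}$ lies in a finite
dimensional $X_p$-stable $\Bbbk$-space. It vanishes by Lemma~\ref{lem3.1}(2)
or (3).
\end{proof}

\section{Dedekind symbols associated with iterated integrals}\label{sect4}

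We recall the Eichler--Shimura isomorphism. For even $l\geq0$, sending $f$ to
the cocycle $\gamma\mapsto\int_{z_0}^{z_0\gamma^{-1}}\omega_f$, and $\bar f$ to
its conjugate, gives a $\Gamma$-equivariant isomorphism
\begin{equation}\label{eq4.1}
 M_{l+2}(N)\oplus\overline{S_{l+2}(N)}\cong H^1(\Gamma(N),\cP_l).
\end{equation}
For cusp forms the base point $z_0$ may be a cusp.

\begin{proof}[Proof of Theorem~\ref{thm1.2}]
The pullback of $\omega_f(vg)$ under $z\mapsto zg$ is $\omega_{gf}(v)$. Thus
$\alpha$ commutes with upper triangular matrices. This gives
$\alpha(\cT_w)\subset\cW_w$ and the commutativity of the square.

Fix $N$ and bases of the spaces $S_\kappa(N)$. For a word
$\mathbf f=f_1\cdots f_r$ in the basis elements, let $E_{\mathbf f}$ be its
iterated integral, with $E_\emptyset=1$. For $\gamma\in\Gamma(N)$, composition
of paths gives
\begin{equation}\label{eq4.2}
 \gamma E_{\mathbf f}=\sum_{l=0}^rE_{f_1\cdots f_l}
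 \int_{\infty}^{\infty\gamma^{-1}}\omega_{f_{l+1}}\cdots\omega_{f_r}.
\end{equation}
The last integrals are homogeneous polynomials in $h,k$. Hence the image of
$\alpha$ consists of symbols of finite type.

Suppose that $\alpha$ is not injective. Then for some $N$ there is a nontrivial
homogeneous relation $\sum R_{\mathbf f}E_{\mathbf f}=0$ with
$R_{\mathbf f}\in\CC(h,k)$, valid for almost all $k/h$. Choose one whose maximal
word length $r$ is least, and which has the fewest words of length $r$. Clearly
$r\geq1$. We may assume that some word $\mathbf g f_0$ of length $r$ has
coefficient $1$.

Apply $\gamma-1$ and use \eqref{eq4.2}. By minimality, all coefficients of the
new relation vanish. The coefficients $R_{\mathbf f}$ of length $r$ are
therefore $\Gamma(N)$-invariant, hence constant. The coefficient of
$E_{\mathbf g}$ gives
\[
 R_{\mathbf g}-\gamma R_{\mathbf g}=\int_\infty^{\infty\gamma^{-1}}\omega_f,
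 \qquad f=\sum_{f'}R_{\mathbf gf'}f'\neq0.
\]
By homogeneity, $f$ is a cusp form of the same weight as $f_0$. The polar lines
of $R_{\mathbf g}$ form a finite $\Gamma(N)$-stable set, so there are none. Thus
$R_{\mathbf g}$ is a polynomial, contrary to \eqref{eq4.1}.

Finally, $S_\kappa$ is nondegenerate, since a form fixed by $SL_2(\QQ_p)$ has
arbitrarily small real periods. On $\cT_w$ the relations \eqref{eq2.1} hold and
$T_p=U_p+p^wt_p^{-1}$. By Proposition~\ref{prop3.2}(2b), $\cT_w^r$ is
torsion-free over the Hecke algebra for $r\geq2$. This proves the last
assertion.
\end{proof}

\section{Reciprocity laws with constant coefficients}\label{sect5}

From now on, $E\ne0$ is a symbol of finite type satisfying
\begin{equation}\label{eq5.1}
 \lambda_1T_1E+\dots+\lambda_nT_nE=0,\qquad\lambda_n\ne0.
\end{equation}
Put $g_0=\diag(1,n)$. Let $\cR$ be the set of integral matrices
$\mat db0a\neq g_0$ with $a,d>0$, $ad\le n$ and $0\le b<d$. All of them have
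$a<n$.

\begin{lem}\label{lem5.1}
Let $\eta$ be a $u(1)$-fixed vector in a $\GG$-module, and let $M$ be the span
of $\Gamma\eta$. Suppose that $\sum_{g\in\cR\cup\{g_0\}}\lambda_g\,g\eta=0$,
where $\lambda_g\in\CC$ is nonzero whenever $\det g=n$. Then
\begin{equation}\label{eq5.2}
 g_0M\subset\sum_{g\in\cR}gM.
\end{equation}
\end{lem}

\begin{proof}
The set $\cR\cup\{g_0\}$ represents the cosets $g\Gamma$ of integral matrices
with $1\le\det g\le n$, and $gM$ depends only on $g\Gamma$. Given
$\gamma\in\Gamma$, write $g_0\gamma=\gamma'g_1u(l)$ with $\gamma'\in\Gamma$,
$l\in\ZZ$ and $g_1\in\cR\cup\{g_0\}$ of determinant $n$. The relation gives
$g_0\gamma\eta=\gamma'g_1\eta\in\sum_{g\ne g_1}\gamma'gM$. None of these cosets
$\gamma'g\Gamma$ equals $\gamma'g_1\Gamma=g_0\Gamma$.
\end{proof}

\begin{prop}\label{prop5.2}
There is an even $m>0$ such that the $\Gamma$-translates of $F=h^mE$, extended
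by $F(0,k)=0$, span a finite dimensional space over $\CC$.
\end{prop}

\begin{proof}
We work with functions on $\PP^1(\QQ)$ modulo functions of finite support, and
we identify $\gamma$ with $-\gamma$. The plan is to extend the $\CC(x)$-span of
$\Gamma\varphi_E$ to an equivariant vector bundle on $\PP^1$ and to take global
sections.

\smallskip
\emph{Step 1: models and singular pairs.}
Let $M$ be a finite dimensional $\CC(x)$-space of such functions, stable under
a subgroup $\Gamma'$ of finite index. Let $O_y\subset\CC(x)$ be the local ring
at $y\in\PP^1(\CC)$. A \emph{model} $\mm=(\mm_y)$ of $M$ consists of an
$O_y$-lattice $L_y\subset M$ for every $y$ and, for $y\in\PP^1(\QQ)$, an
additive map $\varepsilon_y:L_y\to\CC$ with
$\varepsilon_y(R\psi)=R(y)\varepsilon_y(\psi)$ for $R\in O_y$. We require that,
for a basis $(\psi_j)$ of $M$ and almost all $y$,
\[
 L_y=\textstyle\bigoplus_jO_y\psi_j,\qquad\varepsilon_y(\psi_j)=\psi_j(y).
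\]
Models exist, and any two agree at almost all $y$. For $g\in\GG$, transport of
structure gives a model $g\mm$ of $gM$, with $(g\mm)_y=g(\mm_{yg})$.

Let $z_0=2i$ and $\overline\HH=\HH\cup\PP^1(\RR)$. We call
$(y,\xi)\in\PP^1(\CC)\times\PP^1(\RR)$ \emph{regular} for $M$ if there are a
neighbourhood $\Omega$ of $\xi$ in $\overline\HH$ and a finite set $Z$ such
that $(\gamma\mm)_y$ is the same for all $\gamma\in\Gamma'$ with
\[
 z_0\gamma^{-1}\in\Omega,\qquad y\gamma\notin Z.
\]
Otherwise the pair is \emph{singular}. Such $\gamma$ always exist, since the
orbits in $\HH$ of the stabilizer $\Gamma_y$ accumulate at no more than two
points. We denote the common value by $\mm(y,\xi)$. It is locally constant in
$\xi$.

Neither regularity nor this value depends on $\mm$, because $Z$ may be
enlarged. They do not depend on $\Gamma'$ either. Indeed, for a fixed coset
representative $s$, we have $(\gamma s\mm)_y=(\gamma\mm)_y$ when $y\gamma$
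avoids a finite set, and $z_0(\gamma s)^{-1}$ is at bounded hyperbolic distance
from $z_0\gamma^{-1}$. For the same reason the base point $z_0$ is immaterial.
We obtain two properties.
\begin{itemize}
\item[(i)] $(y,\xi)$ is regular for $gM$ if and only if $(yg,\xi g)$ is regular
for $M$, and the values correspond under $g$.
\item[(ii)] If $M\subset\sum_jM^j$, a pair regular for every $M^j$ is regular
for $M$.
\end{itemize}
To see (ii), note that at almost all $y$ we have $L_y=M\cap\sum L^j_y$ and
$\varepsilon_y(\sum\psi^j)=\sum\varepsilon_y^j(\psi^j)$, and that these rules
are preserved by transport of structure.

\smallskip
\emph{Step 2: location of the singular pairs.}
From here on, $M$ is the $\CC(x)$-span of $\Gamma\varphi_E$. Fix a model $\mm$.
Choose a finite set $Z_0$ outside which $\mm$ agrees with its translates by
$u(\pm1)$ and $\mat0{-1}10$. Let $\mathfrak F$ be the standard fundamental
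domain. For a given $y$, call the tile $\mathfrak F\gamma^{-1}$ \emph{bad} if
$y\gamma\in Z_0$. The value $(\gamma\mm)_y$ is the same on two adjacent tiles
unless they are bad.

The bad tiles form finitely many $\Gamma_y$-orbits. The closure of their union
meets $\PP^1(\RR)$ only in their cusps and, if $\Gamma_y$ is infinite, in its
fixed points. Any other $\xi$ has a half-disc neighbourhood meeting no bad tile,
so that $(y,\xi)$ is regular. Hence the singular pairs with $y\ne\xi$ form
finitely many $\Gamma$-orbits. Each orbit is represented by $(z,\infty)$ with
$z\in Z_0$, or by a real quadratic irrational $z\in Z_0$ and its conjugate.

\smallskip
\emph{Step 3: there is no singular pair with $y\neq\xi$.}
By \eqref{eq5.1} and Lemma~\ref{lem5.1}, $M$ satisfies \eqref{eq5.2}. So by (i)
and (ii), if $(z,\xi)$ is singular, then so is $(z,\xi)g_0^{-1}g$ for some
$g=\mat db0a\in\cR$. Its first coordinate is
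\[
 z'=\frac{az/n+b}{d},\qquad a<n.
\]

The set $\Sigma$ of $z\in\CC$ with $(z,\infty)$ singular is periodic and finite
modulo $\ZZ$. Suppose that it contains a number outside $\QQ$. Choose a
$\QQ$-linear map $\mu:\CC/\QQ\to\QQ$ not vanishing identically on $\Sigma$, and
$z\in\Sigma$ with the least positive $|\mu(z)|$. Then $0<|\mu(z')|<|\mu(z)|$,
which is absurd. So $\Sigma\subset\QQ$. If it is nonempty, take $z\in\Sigma$
with the largest denominator $q$, and translate it so that its numerator is
prime to $n$. Then $z'$ has denominator at least $nq/a>q$. Thus $\Sigma$ is
empty.

Suppose there is a quadratic singular pair. Take one whose primitive integral
equation $Az^2+Bz+C=0$ has the largest discriminant $\Delta$. After applying an
element of $\Gamma$, we may assume $\gcd(C,n)=1$. Then $z/n$ is a root of the
primitive polynomial $Q(X)=An^2X^2+BnX+C$, and $z'$ is a root of
$a^2Q((dX-b)/a)$. The latter has discriminant $(nad)^2\Delta$, and the inverse
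substitution shows that its content divides $(ad)^2$. By maximality of
$\Delta$, we must have $ad=n$ and content $n^2$. But its constant term is then
$a^2(Ad^2b^2-Bdb+C)$, which is not divisible by $n^2$, because $d>1$ is prime
to $C$. This is a contradiction.

\smallskip
\emph{Step 4: an invariant model.}
Since $\PP^1(\RR)\setminus\{y\}$ is connected, $\mm^*_y=\mm(y,\xi)$ is
independent of $\xi\ne y$. By (i), the family $\mm^*$ is $\Gamma$-invariant. We
claim that it agrees with $\mm$ at almost all points, so that it is a model.

On an orbit $y\Gamma$ missing $Z_0$ there are no bad tiles, and $\mm^*=\mm$.
Only finitely many orbits remain. Suppose that $\mm$ and $\mm^*$ differ at
infinitely many distinct points $y\gamma_j$ of one of them. Then
$(\gamma_j\mm)_y\neq\mm^*_y$. After changing $\gamma_j$ within
$\Gamma_y\gamma_j$ and passing to a subsequence, we may assume that
$z_0\gamma_j^{-1}$ tends to some $\xi\in\PP^1(\RR)$, with $\xi\ne y$ if
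$\Gamma_y$ is infinite. Indeed, a hyperbolic $\Gamma_y$ acts cocompactly on the
complement of its fixed points in $\overline\HH$; in the parabolic case we may
take $y=\infty$, and $z_0\Gamma$ has bounded imaginary part.

If $\xi=y$, then $\Gamma_y$ is finite and $y$ is not a cusp, so $(y,y)$ is
regular by Step 2. In every case $(y,\xi)$ is therefore regular, with value
$\mm_y^*$. As $y\gamma_j$ leaves every finite set, we get
$(\gamma_j\mm)_y=\mm^*_y$ for large $j$. This contradiction proves the claim.

\smallskip
\emph{Step 5: global sections.}
Write $\mm^*=(L_y,\varepsilon_y)$. The set of $y$ with $\varphi_E\notin L_y$ is
finite and periodic, so it lies in $\{\infty\}$. Choose an even $D>w$ with
$x^{1-D}\varphi_E\in L_\infty$. Let $M_D$ consist of the $\psi\in M$ with
$\psi\in L_y$ for $y\ne\infty$ and $x^{-D}\psi\in L_\infty$. Their coordinates
in a basis of $M$ have bounded polar divisors, so $\dim_\CC M_D<\infty$. For
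$\psi\in M_D$ and $0\ne v=(h,k)\in\QQ^2$ put
\[
 F_\psi(v)=\ell(v)^D\varepsilon_{k/h}\bigl(\ell(1,x)^{-D}\psi\bigr),
\]
where $\ell$ is any linear form with $\ell(v)\ne0$. This does not depend on
$\ell$. By invariance of $\mm^*$, we have $\gamma F_\psi=F_{\psi'}$ with
$\psi'=j(x,\gamma)^D\gamma\psi\in M_D$. The function $F_{\varphi_E}$ vanishes
for $h=0$ and equals $h^D\varphi_E(k/h)$ for almost all $k/h$. Both functions
are $u(1)$-invariant, so they agree whenever $h\neq0$. Take $m=D-w$.
\end{proof}

\section{Composition factors of the reciprocity laws}\label{sect6}

For a prime $p$ and $p\nmid N$, let $\Lambda(N)$ be the principal congruence
subgroup of $\Lambda=SL_2(\ZZ[1/p])$. We use three known results.
\begin{itemize}
\item[(S)] Every finite dimensional complex representation of a subgroup of
finite index in $\Lambda$ agrees on some $\Lambda(N)$ with an algebraic
representation of $SL_2$ (Serre \cite[\S2]{S1}).
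\item[(I)] $\Lambda(N)$ is the amalgam of $\Gamma(N)$ and
$t_p\Gamma(N)t_p^{-1}$ over their intersection (Ihara; see \cite[II.1.4]{S2}).
\item[(M)] A topological central extension of $SL_2(\Af)$ by the circle $S^1$
which splits over $SL_2(\QQ)$ has a continuous splitting (Moore \cite{Mo}; see
also the main theorem of \cite{PR}).
\end{itemize}
The use of $\Lambda$ to recognize congruence objects goes back to Serre; compare
\cite[\S4]{CDT}.

Two finite dimensional representations of congruence subgroups have the same
\emph{germ} if they are isomorphic on some $\Gamma(N)$. A germ is \emph{simple}
if it is irreducible on every sufficiently small $\Gamma(N)$. Every germ has a
composition series with simple factors, unique up to order. The group $\GG$
acts on germs by conjugation, and it fixes the germs of the $\cP_j$.

\begin{lem}\label{lem6.1}
Let $\chi:\Gamma(N)\to\CC^\times$ be a character whose germ is fixed by
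$\Lambda(N')$, where $N'$ is the part of $N$ prime to $p$. Then $\chi$ has
trivial germ.
\end{lem}

\begin{proof}
By considering $\chi/|\chi|$, $|\chi|^{i}$ and $|\chi|^{i\sqrt2}$, we may assume
that $\chi$ is unitary. Let $H\supset\Gamma(N)$ be a subgroup of $SL_2(\QQ)$
fixing the germ. Then $H\times S^1$ is a topological group with basic
neighbourhoods of the identity
\[
 \{(\gamma,\chi(\gamma)\zeta):\gamma\in\Gamma(lN),\ |\zeta-1|<\epsilon\}.
\]
Its completion $\tilde H$ is a central extension by $S^1$ of the closure of $H$
in $SL_2(\Af)$. It has the splitting $s(\gamma)=(\gamma,1)$ over $H$, and a
continuous splitting $\sigma$ over the closure of $\Gamma(N)$. On $\Gamma(N)$ we
have $\sigma=\chi s$.

First take $H=\Lambda(N')$, whose closure is $SL_2(\QQ_p)\times K^p$ with $K^p$
compact. Let $\tilde H_p$ be the preimage of $SL_2(\QQ_p)$. Since $SL_2(\QQ_p)$
is perfect, $\tilde H_p$ commutes with $\sigma(K^p)$, so
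$\tilde H=\tilde H_p\times\sigma(K^p)$. Projecting to $\tilde H_p$, we get a
splitting $s_p$ over $\Lambda(N')$ and a continuous splitting $\sigma_p$ over an
open subgroup of $SL_2(\ZZ_p)$, with $\sigma_p=\chi s_p$ on $\Gamma(N)$.

Conjugation by any $g\in SL_2(\QQ)$ acts on $\tilde H_p$. It changes $s_p$ by a
character of a subgroup of finite index in $\Lambda$, and $\sigma_p$ by a
continuous character of a compact open subgroup. Both characters have trivial
germ, the first by (S). Hence $SL_2(\QQ)$ fixes the germ of $\chi$.

We may now take $H=SL_2(\QQ)$. By (M), $\tilde H$ has a continuous splitting.
It equals $s$ on the perfect group $SL_2(\QQ)$, and it equals $\sigma$ on an open
subgroup. So $\chi$ has trivial germ.
\end{proof}

\begin{lem}\label{lem6.2}
Let $\rho$ be a simple germ fixed by an upper triangular $g\in\GG$ with distinct
diagonal entries. Then $\rho$ is the germ of some $\cP_j$.
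\end{lem}

\begin{proof}
The stabilizer $H$ of $\rho$ in $SL_2(\QQ)$ contains some $\Gamma(N)$. Hence its
closure $\bar H$ in $SL_2(\Af)$ is open, and $H=\bar H\cap SL_2(\QQ)$. Choose
$p$ at which the ratio of the eigenvalues of $g$ is not a unit. The open
subgroup $\bar H\cap SL_2(\QQ_p)$ is normalized by $g$. It therefore contains
both root subgroups of the split torus containing $g$, and so equals
$SL_2(\QQ_p)$. Thus $H$ contains some $\Lambda(N')$.

Let $W$ be the space of $\rho$. By Schur's lemma, the intertwiners between
$\rho$ and its conjugates define a homomorphism $H\to PGL(W)$ extending the
projectivization of $\rho$. Apply (S) to its action on $\operatorname{End}W$.
On a congruence subgroup of $\Lambda$ it comes from an algebraic homomorphism
$SL_2\to PGL(W)$, which lifts to $GL(W)$. Hence $\rho=\chi\otimes\cP_j$, where
the germ of the character $\chi$ is fixed by that congruence subgroup. After
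enlarging the level, Lemma~\ref{lem6.1} applies.
\end{proof}

\begin{prop}\label{prop6.3}
Let $F$ be as in Proposition~\ref{prop5.2}, and let $M$ be the complex span of
$\Gamma F$. Every simple factor of the germ of $M$ is some $\cP_j$.
\end{prop}

\begin{proof}
Since $h^m\,gE=d^{-m}gF$ for $g=\mat db0a$, Lemma~\ref{lem5.1} applies to $F$.
Let $\Sigma$ be the finite set of simple factors other than the $\cP_j$. By
\eqref{eq5.2}, for each $\rho\in\Sigma$ there is $g\in\cR$ with
$g^{-1}g_0\rho\in\Sigma$. The matrix $g^{-1}g_0$ is upper triangular, and the
ratio of its second diagonal entry to its first is $nd/a>1$. If $\Sigma$ were
nonempty, iteration would give a member fixed by a product of such matrices.
This contradicts Lemma~\ref{lem6.2}.
\end{proof}

We shall also need the following form of Ihara's lemma.

\begin{lem}\label{lem6.4}
The smooth $\GG$-module
$H_{j,l}=\varinjlim_NH^1(\Gamma(N),\Hom(\cP_j,\cP_l))$ is nondegenerate.
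\end{lem}

\begin{proof}
A class fixed by $SL_2(\QQ_p)$ is fixed by some $\Lambda(N)$. In characteristic
zero, restriction to a normal subgroup of finite index is an isomorphism onto
the invariants. So the class extends to both groups in (I), and the extensions
agree on their intersection. By the Mayer--Vietoris sequence it extends to
$\Lambda(N)$. By (S), the corresponding extension of $\cP_j$ by $\cP_l$ is
algebraic on a congruence subgroup, and hence splits there.
\end{proof}

\section{Dedekind symbols satisfying a Hecke relation}\label{sect7}

Keep $m$ and $F=h^mE$ as above, and put $D=w+m$. Let $\cA$ be the $\GG$-module
of functions $\Psi$ on $\QQ^2\setminus\{0\}$ such that $\Psi(av)=a^D\Psi(v)$ for
$a\in\QQ^\times$, and such that $\Gamma\Psi$ spans a finite dimensional space
whose germ has only factors $\cP_j$. By Proposition~\ref{prop6.3}, $F\in\cA$.

For a $\GG$-module $B$, put
\[
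 \Pi_j(B)=\bigcup_N\Hom_{\Gamma(N)}(\cP_j,B),\qquad
 B^{\rm alg}=\bigoplus_j\cP_j\otimes\Pi_j(B)\subset B.
\]
Each $\Pi_j(B)$ is smooth. On a given vector, a power of $u(1)$ acts only
through the first tensor factor. So the $u(1)$-fixed vectors of $B^{\rm alg}$
form $\bigoplus_jh^j\otimes\Pi_j(B)^u$.

Let $I_d$ be the space of functions on $\QQ^2\setminus\{0\}$ which are
homogeneous of degree $d$ and invariant under some $\Gamma(N)$. A functional on
$\cP_j$ invariant under a nontrivial unipotent element fixing $v$ is a multiple
of evaluation at $v$. Hence $\Pi_j(\cA)=I_{D-j}$, acting by multiplication. For
$d\ne0$ the module $I_d$ is nondegenerate, because each $\Lambda(N)$ contains an
element multiplying a given $v$ by a positive power of $p$. Put
$\cA_0=\cP_D\otimes I_0$.

\begin{prop}\label{prop7.1}
Modulo $\cA_0$, we have $F=h^m\otimes\eta$ with $\eta\in\Pi_m(\cA/\cA_0)$.
\end{prop}

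\begin{proof}
For $r\geq1$ define $\cA_r$ by $\cA_r/\cA_{r-1}=(\cA/\cA_{r-1})^{\rm alg}$, and
put $\Pi_{r,j}=\Pi_j(\cA/\cA_{r-1})$. The $\cA_r$ exhaust $\cA$. Since the
cohomology of $\Gamma(N)$ commutes with direct limits, the connecting
homomorphisms are $\GG$-maps
\begin{equation}\label{eq7.1}
 \Pi_{1,j}\to H_{j,D}\otimes I_0,\qquad
 \Pi_{r,j}\to\bigoplus_lH_{j,l}\otimes\Pi_{r-1,l}\quad(r\geq2).
\end{equation}
The first has kernel $I_{D-j}$ for $j\ne D$, and is injective for $j=D$. The
second is injective, since every element of $\Pi_j(\cA/\cA_{r-2})$ has its image
in $\cA_{r-1}/\cA_{r-2}$. By Lemma~\ref{lem6.4}, all $\Pi_{r,j}$ with $r\geq1$
are nondegenerate.

Multiplication by $h^m$ turns $T_p$ into $p^{-m}U_p+p^Dt_p^{-1}$. On
$h^j\otimes\Pi_{r,j}^u$ this operator acts through the second factor as
\begin{equation}\label{eq7.2}
 p^{j-m}(U_p+c_pt_p^{-1}),\qquad c_p=p^{D+m-2j}.
\end{equation}
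By \eqref{eq5.1}, a nonzero polynomial in these operators kills $F$. If
$F\in\cA_r$ with $r\geq2$, then its image in $\cA_r/\cA_{r-1}$ vanishes by
\eqref{eq7.1} and Proposition~\ref{prop3.2}(2b). So $F\in\cA_1$. A scalar $a$
acts on $\Pi_{1,j}$ by $a^{D-j}$, and $c_p\neq p^{D-j}$ unless $j=m$. By
Proposition~\ref{prop3.2}(2a), only the component $j=m$ survives.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)$ in Theorem~\ref{thm1.3}]
Lift $\eta$ to a linear map $\Phi:\cP_m\to\cA$ with $\Phi(h^m)=F$. On some
$\Gamma(N)$, the cocycle $C_\gamma=\gamma\Phi\gamma^{-1}-\Phi$ takes values in
$\Hom(\cP_m,\cA_0)$. This group is finitely generated. So after replacing $N$
by a multiple, we may assume that the values lie in
$\Hom(\cP_m,\cP_D)\otimes I_0^{\Gamma(N)}$. Fix a $\Gamma(N)$-orbit $\mathcal O$
in $\PP^1(\QQ)$. Restriction to the vectors with $k/h\in\mathcal O$ turns $C$
into a cocycle with values in $\Hom(\cP_m,\cP_D)$.

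By the Clebsch--Gordan formula,
$\Hom(\cP_m,\cP_D)\cong\bigoplus_{e=0}^m\cP_{w+2e}$. Here $(hz-k)^{w+2e}$
corresponds to the transvectant
$P\mapsto(hz-k)^{w+e}(\partial_h+z\partial_k)^eP$. So \eqref{eq4.1} gives unique
forms $f_e\in M_{w+2+2e}(N)$ and $f'_e\in S_{w+2+2e}(N)$, and some
$A\in\Hom(\cP_m,\cP_D)$, with
\[
 C_{\gamma^{-1}}=\int_{z_0}^{z_0\gamma}\omega+\gamma^{-1}A\gamma-A.
\]
Here $\omega$ is the operator valued $1$-form attached to these forms, which we
normalize so that
\[
 \omega(h^m)=h^{m+w}\sum_e\Bigl\{f_e(z)(z-x)^{w+e}dz
 +\overline{f'_e(z)(z-x)^{w+e}dz}\Bigr\}.
\]

Choose $\delta_0\in\Gamma$ whose bottom row $v_0$ lies over $\mathcal O$. For
$\gamma\in\Gamma(N)$ write $\delta=\delta_0\gamma=\mat abhk$, so that
$v_0\gamma=(h,k)$. Evaluating $C_{\gamma^{-1}}(h^m)$ at this vector gives
\[
 F(h,k)=\int_{z_0\gamma}^{z_0}\omega(h^m)(h,k)
 +A(h^m)(h,k)+(\Phi-A)(\gamma h^m)(v_0).
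\]
The second term is a fixed form of degree $D$ in $h,k$. The third is a fixed
form of degree $m$ in $a,h$, because $\gamma h^m=\delta_0^{-1}\delta h^m$ and
$\delta h^m$ is the polynomial $(h',k')\mapsto(ah'+hk')^m$.

Put $E'=\sum_e(E_{f_e}+\overline{E_{f_e'}})$. Divide by $h^m$ and compare with
Lemma~\ref{lem2.1}(1), taking $z_1=z_0\delta_0^{-1}$. We obtain fixed
polynomials $P,Q$ such that
\[
 E(h,k)-E'(h,k)=h^wP(k/h)+Q(a/h)
\]
for all $\delta\in\delta_0\Gamma(N)$ with $h\neq0$. The left side is unchanged
when $\delta$ is replaced by $u(N)\delta$ or by $\delta u(N)$. The first
replacement adds $N$ to $a/h$ alone, and the second adds $N$ to $k/h$ alone.
Hence $P$ and $Q$ are constants, and $E=E'+PF_w+QG_w$ over $\mathcal O$. Thus
$E$ is modular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1.4}]
By Theorem~\ref{thm1.1} and \eqref{eq2.2}, the listed symbols lie in finite
dimensional Hecke stable spaces. Conversely, let $E$ lie in such a space, and
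follow the preceding proof. For every $p$, the class of $C$ in
$H_{m,D}\otimes I_0$ is killed by a nonzero polynomial in the operator
\eqref{eq7.2}. By Proposition~\ref{prop3.2}(1), it lies in
$H_{m,D}^\Gamma\otimes I_0^\Gamma=H_{m,D}^\Gamma\otimes\CC$. So the forms $f_e$
and $f'_e$ have level one and do not depend on $\mathcal O$.

Now $E-E'=\psi_1F_w+\psi_2G_w$ with $\psi_1,\psi_2\in I_0$, and this symbol again
lies in a finite dimensional Hecke stable space. Apply
Proposition~\ref{prop3.2}(1) to the two components of
\[
 h^m(E-E')=h^D\otimes\psi_1+h^m\otimes\psi_2G_w\in\cA^{\rm alg}.
\]
It shows that $\psi_1$ and $\psi_2$ are $\Gamma$-invariant, hence constant. This
proves the first assertion.

By Theorem~\ref{thm1.1}, \eqref{eq2.1} and \eqref{eq2.2}, only the stated
systems of eigenvalues can occur. The system $n\sigma_{w-1}(n)$ belongs to
$G_w$, while $F_w$ has the eigenvalues of the Eisenstein series of weight $w+2$.
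It remains to see that $E_f\neq0$ for each normalized eigenform $f$.

Up to a nonzero constant, $h^{-w}E_f$ is the value at $s=w+e+1$ of the continued
series $\sum_{n\geq1}a_f(n)n^{-s}\exp(2\pi inx)$. For a cusp form this Fourier
series converges absolutely, so it does not vanish identically on $\QQ$. For an
Eisenstein series, its value at $x=0$ is $\zeta(s)\zeta(-e)$, which is nonzero
for odd $e$. The difference of its values at $x=\pm1/4$ is
$2iL(s,\chi_{-4})L(-e,\chi_{-4})$, which is nonzero for even $e$.
\end{proof}

\begin{rem}\label{rem7.1}
Choose any real numbers $a(p)$ with $|a(p)|\leq2p^{(w+1)/2}$, and define $a(n)$
by the relations \eqref{eq2.1}. Then
\[
 E(h,k)=h^w\sum_{n\geq1}a(n)n^{-w-1}\exp(2\pi ink/h)
\]
converges absolutely and satisfies $T_nE=a(n)E$ for all $n$. This gives
uncountably many linearly independent eigensymbols, whereas the space of modular
symbols in Definition~\ref{def1.2} has countable dimension. So
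Theorems~\ref{thm1.3} and \ref{thm1.4} fail without the finite type hypothesis.
\end{rem}

\end{document}
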